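# Strategyproof rank aggregation is dictatorial up to local swaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rank aggregation rule is strategyproof if no voter can bring the output closer to her own ranking, in Kemeny distance, by lying. We prove a dictatorship theorem for such rules. With sufficiently many alternatives and any number of voters, every unanimous strategyproof rule copies the ranking of one fixed voter, except for isolated adjacent swaps and a bounded segment at each end. No symmetry between voters or alternatives is assumed, and the proof uses no computer. The resulting bound of $m/3+O(1)$ on the distance to that voter is tight. Randomized rules behave differently: we give a unanimous strategyproof randomized rule that approximates the Kemeny optimum within a factor $2-1/74$, beating random dictatorship on large electorates.

## 1. Introduction

There are $m$ alternatives and $n$ voters. A *ranking* is a list $x=x_1\dots x_m$ of the alternatives, best first. Let $I(x,y)$ be the set of pairs that $x$ and $y$ order differently. The *Kemeny distance* is $d(x,y)=|I(x,y)|$.

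A *rule* $f$ maps each profile $R=(R_1,\dots,R_n)$ of rankings to a ranking. It is

- *strategyproof* if $d(R_i,f(R))\le d(R_i,f(R'))$ whenever $R'$ differs from $R$ only in voter $i$'s report;
- *unanimous* if $f(R)$ ranks $a$ above $b$ whenever all voters do;
- *anonymous* if permuting the voters never changes the output.

Is there an analogue of the theorems of Arrow [2] and Gibbard–Satterthwaite [10, 13] in this model? That is, do strategyproofness and unanimity force power into the hands of one voter?

### Previous results

Bossert and Storcken [5] proved an impossibility theorem for group strategyproofness under an additional independence axiom.

Athanasoglou, Bonkoungou and Ehlers [3] showed that an exact dictatorship theorem is false. Their *semi-dictator rules* are strategyproof and unanimous, and let other voters decide certain adjacent pairs in one voter's ranking. They characterized these rules for two voters under neutrality, that is, symmetry between the alternatives.

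The strongest known impossibility theorem is due to Eberl and Lederer [8]. Using SAT solving, they proved that no strategyproof unanimous rule is anonymous if $m\ge5$ and $n$ is even, or if $m=4$ and $4\mid n$. They left odd $n$ open, and found that such rules do exist for $m=4$ and $n\in\{3,5\}$.

These results leave room for rules that share power almost equally, and even for a fully symmetric majority-like rule for three voters. Dictatorship theorems are known for location on continuous networks with cycles [14] and, approximately, on long discrete cycles [7], but they do not cover the space of rankings.

### New results

Call $z$ a **local perturbation** of $x$ if $z$ is obtained from $x$ by

1. rearranging an initial segment and a final segment, each of length at most $104$; and
2. swapping some disjoint pairs of consecutive alternatives between these segments, where any two swapped pairs are separated by an alternative that does not move.

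In this case $d(x,z)\le m/3+104^2$, whereas distances range up to $\binom m2$.

**Theorem 1.** *Let $m\ge10^5$ and $n\ge1$. For every strategyproof unanimous rule $f$ there is a voter $i$ such that $f(R)$ is a local perturbation of $R_i$ for every profile $R$. For $n=2$ it suffices that $m\ge10^4$.*

The swaps in item 2 cannot be excluded, and the bound $m/3+O(1)$ is tight (Section 5).

The *cost* of a ranking $z$ is $\frac1n\sum_i d(R_i,z)$, the quantity that the Kemeny rule minimizes. The *approximation ratio* of a rule is the worst-case ratio of its cost to this minimum.

**Corollary 2.** *Let $m\ge10^5$ and $n\ge2$.*

*(a) No strategyproof unanimous rule is anonymous, whether $n$ is even or odd.*

*(b) The best approximation ratio of a strategyproof unanimous rule is exactly $n-1$, and a dictatorship attains it.*

*(c) The conclusion of Theorem 1 holds for every onto rule under which no coalition can misreport so that all its members strictly gain.*

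The threshold on $m$ does not depend on $n$, but it is large. Our results therefore do not replace those of [8] for small $m$.

A randomized rule is strategyproof if no voter can reduce her expected distance by lying. Random dictatorship is strategyproof and has approximation ratio $2-2/n$ [1]. The extended version of [8] closes by asking which other randomized rules are strategyproof, unanimous and anonymous. We show that some of them break the factor $2$.

**Theorem 3.** *For all $m$ and $n$ there is an anonymous, neutral, strategyproof randomized rule whose output always respects unanimity and whose expected cost is at most $2-\frac1{74}$ times the minimum.*

The proof of Theorem 1 has two main parts. Section 3 treats two voters: a voter who can move one alternative two places, away from the ends of the ranking, can amplify this into almost total control. Section 4 shows that there is no three-voter rule in which any two voters prevail over the third. Arrow's argument on decisive coalitions then finishes the proof.

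## 2. Preliminaries

The *interval* between two rankings is
$$[x,y]=\{z: I(x,z)\subseteq I(x,y)\}=\{z:d(x,z)+d(z,y)=d(x,y)\}.$$
If $z\ne x$, some two consecutive alternatives of $z$ form a pair in $I(z,x)$. Exchanging them is a *swap toward $x$*.

We use three standard facts about a strategyproof rule.

**(F1)** Fix the other voters' reports. A voter's output is a nearest point to her report in the set of outputs she can obtain, her *option set* [4]. So the distance from her report to the output is a 1-Lipschitz function of her report.

**(F2)** If the output is $z$ and some voters change their reports to $z$, the output remains $z$. This follows by applying (F1) to one voter at a time.

**(F3)** Partition the voters into groups and let each group submit a common report. The resulting rule, with the groups as voters, is strategyproof. Indeed, if the members of a group change their reports one at a time, the distance from their common true ranking to the output never decreases. Unanimity is also inherited.

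## 3. Two voters

In this section $n=2$, $m\ge10^4$, and $f$ is strategyproof and unanimous. Unanimity says that $f(x,y)\in[x,y]$. Define the two voters' losses
$$\varphi(x,y)=d(x,f(x,y)),\qquad \psi(x,y)=d(y,f(x,y)).$$
Since $\varphi+\psi=d$, (F1) shows that both are 2-Lipschitz in each argument.

Write $x\to z$ if $f(x,z)=z$. This means that voter 2 can obtain $z$ when voter 1 reports $x$. By (F2), $x\to f(x,y)$ for all $x,y$.

The hypotheses on $f$ are preserved by exchanging the voters and by reversing all rankings. We use both symmetries.

### 3.1 Moves and locality

Suppose $x\to z$, and obtain $y$ from $z$ by a swap toward $x$. Then $z'=f(x,y)$ satisfies $x\to z'$, $z'\in[x,y]$ and $d(y,z')\le1$. So $z'$ is either $y$, or $y$ after one more swap toward $x$.

We call the passage from $z$ to $z'$ a **move toward $x$**. We choose one swap, and the rule adds at most one more. This resembles the two-step axiom of jump systems [6].

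**Lemma 4 (locality).** *Suppose $x\to z$, and every $v\in[z,x']$ with $d(z,v)\le2$ lies in $[z,x]$. Then $x'\to z$.*

*Proof.* Suppose $v=f(x',z)\neq z$. Then $v\in[z,x']$ and $f(v,z)=v$. With the voters exchanged, make moves from $v$ toward $z$. Each reduces the distance by one or two. So we reach $v'\in[z,x']$ with $f(v',z)=v'$ and $d(z,v')\in\{1,2\}$.

By hypothesis $v'\in[z,x]$, so $d(x,v')<d(x,z)$. At the profile $(x,z)$, voter 1 gains by reporting $v'$, a contradiction. ∎

We say that

- $z$ has a **lift at $p$** if some $x$ with $x\to z$ ranks $z_p$ below both $z_{p+1}$ and $z_{p+2}$;
- $z$ has a **drop at $q$** if some $x$ with $x\to z$ ranks $z_q$ above both $z_{q-1}$ and $z_{q-2}$.

Reversal exchanges lifts and drops. We say that *there is* a lift or drop at a position if some ranking has one there.

**Lemma 5.** *If $z$ has a lift at $p$, then $x\to z$ for every $x$ obtained from $z$ by moving $z_p$ down. If also $p\le m-4$, there is a lift at $p+1$ or $p+2$.*

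*Proof.* The interval $[z,x]$ is a path along which $z_p$ descends, so Lemma 4 gives the first claim. For the second, let $x$ have $z_p$ at the bottom and make one move toward $x$. ∎

### 3.2 Amplification

The next lemma turns control over one alternative into control over the order of two long blocks.

**Lemma 6.** *Suppose $z$ has a lift at $p\le m-100$. Write $z=TWL$, where the block $W$ occupies positions $p,\dots,p+99$. Then there are rankings $x'\to z'$ such that*

- *$z'=TW'L$ for a rearrangement $W'$ of $W$;*
- *deleting the alternatives of $W$ from $x'$ leaves $LT$;*
- *$z'$ has a drop at a position greater than $p$.*

*Proof.* **Step 1: three lifted alternatives.** Name the 36 alternatives starting at position $p$ as in the first line below, where each $V_j$ is a block of eight. Define $x$ and $y$ by changing only these positions:
$$\begin{aligned}
z&=\cdots c_4\,V_1c_1V_2c_2V_3c_3V_4\cdots,\\
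x&=\cdots V_1c_1V_2c_2V_3c_3V_4\,c_4\cdots,\\
y&=\cdots c_1c_2c_3c_4\,V_1V_2V_3V_4\cdots.
\end{aligned}$$
Lemma 5 gives $x\to z$. We have $d(x,y)=80$ and $d(y,z)=51$. Hence $z^1=f(x,y)\in[x,y]$ satisfies $d(x,z^1)\ge29$.

In going from $x$ to $z^1$, each $c_j$ rises past some number $\ell_j$ of members of the $V$-blocks, and no other pair changes. Thus $\sum_j\ell_j\ge29$. Since the $c_j$ stay in order, $\ell_j\le\ell_{j-1}+8$, where $\ell_0=0$. If at most two of the $\ell_j$ were at least $2$, their sum would be at most $9+17+1+1=28$. So at least three are. *Mark* the last three $c_j$ with $\ell_j\ge2$.

Let $c_j$ be marked. Any unmarked $c_k$ with $k>j$ has $\ell_k\le1$, so in $z^1$ it lies below everything that $c_j$ has passed. Hence the first two unmarked alternatives below $c_j$ in $z^1$ are ones that it has passed, and $x$ ranks them above $c_j$.

Obtain $x^1$ from $z^1$ by moving the three marked alternatives to the bottom, keeping their order. Within two swaps from $z^1$ toward $x^1$, a marked alternative can pass only the first two unmarked alternatives below it. Lemma 4 therefore gives $x^1\to z^1$.

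**Step 2: making two of them adjacent.** Starting from $z^1$, we make moves toward $x^1$. Each swap lowers a marked alternative by one place. Let $\alpha$ be the number of alternatives between the first and second marked ones, and $\beta$ the number between the second and third. Initially $2\alpha+\beta\le66$.

As long as $\alpha,\beta\ge1$, choose the swap that lowers the first marked alternative. This reduces $2\alpha+\beta$ by two, and the rule's additional swap increases it by at most one. After at most 64 moves we reach $z'$ with $x^1\to z'$ in which two marked alternatives are adjacent. The last marked alternative is then at position at most $p+35+64=p+99$. So $z'=TW'L$.

**Step 3: extending the block.** Let $j$ be largest such that $z'_{j-1}$ and $z'_j$ are both marked. Obtain $x'$ from $z'$ by moving to the bottom, in order, all of $z'_1,\dots,z'_j$ and the marked alternative below them, if there is one.

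Starting from $z'$, it takes at least three swaps toward $x'$ to move any of $z'_1,\dots,z'_{j-2}$. So the first two swaps only lower marked alternatives past unmarked ones, and they are also swaps toward $x^1$. Lemma 4 gives $x'\to z'$.

Deleting $W$ from $x'$ leaves $LT$, and $x'$ witnesses a drop at $j+1>p$. ∎

Call a pair of rankings $(XY,YX)$ a **rotation** if the blocks $X$ and $Y$ each have at least $m/4$ alternatives. The distance between the two rankings is $|X||Y|\ge3m^2/16\ge1875m$.

**Lemma 7.** *Let $(XY,YX)$ be a rotation. Suppose $z$ agrees with $XY$ outside positions $|X|-4,\dots,|X|+5$ and has a lift or a drop at one of these positions. Then $\psi(YX,XY)\le500m$.*

*Proof.* By reversal we may assume it is a lift. Take $x'\to z'$ from Lemma 6. Delete the 109 alternatives in positions $|X|-4,\dots,|X|+104$ of $XY$. After this deletion $z'$ coincides with $XY$, and $x'$ coincides with $YX$. Hence $d(z',XY)$ and $d(x',YX)$ are at most $109m$. Since $\psi(x',z')=0$, the Lipschitz bounds give the claim. ∎

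### 3.3 One voter wins everywhere

**Lemma 8.** *After exchanging the voters if necessary, $\varphi\le3$ on all rotations.*

*Proof.* We first show that every rotation satisfies
$$\varphi\le3\quad\text{or}\quad\psi\le500m.\tag{1}$$
Suppose $\varphi(XY,YX)\ge4$. Starting from $f(XY,YX)$, make moves toward $XY$ until reaching $z$ with $XY\to z$ and $d(XY,z)\in\{4,5\}$. This $z$ interleaves $X$ and $Y$, and agrees with $XY$ outside positions $|X|-4,\dots,|X|+5$.

Encode $z$ as a binary word, with $0$ for members of $X$ and $1$ for members of $Y$. A word with no consecutive $100$ or $110$ has the form $0\cdots0\,(10)^k\,1\cdots1$. It has $k(k+1)/2$ inversions, which is never 4 or 5. So $z$ contains $100$, giving a lift, or $110$, giving a drop.

Lemma 7 now yields $\psi(YX,XY)\le500m$, and therefore $\varphi(YX,XY)\ge4$. The same argument with $X$ and $Y$ exchanged gives $\psi(XY,YX)\le500m$. This proves (1).

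Thus on each rotation either $\varphi\le3$ or $\varphi\ge1375m$. Any two rotations are connected by steps that make one adjacent swap in the first ranking or change $|X|$ by one. A step moves the first ranking by at most $1$ and the second by at most $2m$, so it changes $\varphi$ by at most $5m$. Hence the same case holds for all rotations.

If $\varphi\ge1375m$ on all rotations, then (1) with the voters exchanged gives $\psi\le3$ on all rotations. ∎

**Proposition 9.** *If $\varphi\le3$ on all rotations, then $f(x,y)$ is a local perturbation of $x$ for all $x,y$.*

*Proof.* **Lifts and drops occur only near the ends.** Suppose $z$ has a lift or a drop at a position $j\in[m/4,3m/4]$. Write $z=XY$ with $|X|=j$. Lemma 7 gives $\varphi(YX,XY)\ge1375m$, a contradiction.

By repeated use of Lemma 5, there is then no lift at any $p\le3m/4$. By reversal, there is no drop at any $q\ge m/4$. A lift at $p$ with $3m/4<p\le m-100$ would produce such a drop, by Lemma 6. Using reversal once more, we conclude:
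$$\text{there is no lift at any }p\le m-100\text{, and no drop at any }q\ge101.\tag{2}$$

Now fix $x\to z$. Let $r_p$ be the position of $z_p$ in $x$, and let $J=\{101,\dots,m-100\}$. An *inversion* is a pair $p<q$ with $r_p>r_q$. Call $p$ a *descent* if $r_p>r_{p+1}$.

**Inversions inside $J$.** If $p,p+2\in J$, then $r_p<r_{p+2}$. Otherwise $z$ would have a lift at $p$ or a drop at $p+2$. In particular, $p$ and $p+1$ are not both descents.

Next let $p,p+3\in J$, and suppose $p$ and $p+2$ are both descents. Name the four alternatives $z_p,\dots,z_{p+3}$ as $1,2,3,4$. We display only these positions, keeping the others as in $z$.

The rankings at distance one or two from $1234$ in $[1234,2413]$ are $2134$, $1243$ and $2143$. All lie in $[z,x]$, so Lemma 4 gives $2413\to1234$.

Let $v=f(4213,1234)$. Strategyproofness for voter 1 at $(2413,1234)$ gives $d(2413,v)\ge3$. Unanimity leaves eight possibilities:

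| $v$ | 4123 | 1423 | 1243 | 1234 | 4213 | 2413 | 2143 | 2134 |
|---|---|---|---|---|---|---|---|---|
| $d(2413,v)$ | 2 | 3 | 2 | 3 | 1 | 0 | 1 | 2 |

So either $4213\to1423$, giving a lift at $p$, or $4213\to1234$, giving a drop at $p+3$. Both contradict (2). Thus $p$ and $p+2$ are not both descents.

It follows that $r_p<r_{p+3}$, since otherwise $r_{p+1}<r_{p+3}<r_p<r_{p+2}$, which makes both of them descents. Every integer greater than one is a sum of twos and threes. Hence all inversions inside $J$ are between adjacent positions, and the corresponding descents are at least three apart.

**Inversions at the ends.** Suppose $r_p>r_q$ with $p\le100$ and $q\ge104$. By (2), every position up to $m-100$ is followed within two places by a larger value of $r$. So $r_{p'}>r_p$ for some $p'\in\{101,102\}$.

If $q\in J$, put $q'=q$. Otherwise the absence of drops similarly gives $q'\in\{m-101,m-100\}$ with $r_{q'}<r_q$. Then $(p',q')$ is a nonadjacent inversion inside $J$, a contradiction.

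By this and its reversal, every inversion lies in the first 103 positions, lies in the last 103, or is an adjacent inversion inside $J$. Positions 103 and 104 are not both descents. So the first 103 or the first 104 alternatives form the same set in $z$ and in $x$. The same holds at the other end. Thus $z$ is a local perturbation of $x$. ∎

Lemma 8 and Proposition 9 prove Theorem 1 for two voters.

## 4. There is no majority-like rule

A set of voters is **decisive** if, whenever all its members report the same ranking $x$, the output is a local perturbation of $x$.

**Proposition 10.** *Let $m\ge10^5$. There is no strategyproof unanimous three-voter rule for which every pair of voters is decisive.*

*Proof.* Suppose $f$ is such a rule. We fix reports $x$ and $w$ for voters 1 and 3, and find an option of voter 2 that is so bad for voter 3 that she would rather copy voter 1.

**Setup.** Take disjoint ordered blocks $A=a_1\dots a_{170}$, $B$ and $C$, with $|B|=90000$ and $|C|=85$. Put the remaining alternatives in fixed positions at the top and bottom, at least 104 at each end, and omit them from the notation.

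Let $\mathcal D$ be the set of rankings that interleave $A,B,C$, keeping the order within each block. By unanimity, profiles from $\mathcal D$ have outputs in $\mathcal D$. Within $\mathcal D$, a local perturbation consists only of disjoint swaps of adjacent alternatives from different blocks. Set
$$x=BCA,\qquad w=CAB,\qquad O=\{f(x,u,w):u\in\mathcal D\}.$$
Voter 3 can report $x$ and obtain a ranking within distance 2 of $x$, because $\{1,3\}$ is decisive. Therefore
$$d(w,z)\le d(w,x)+2\qquad\text{for all }z\in O.\tag{3}$$

For $z\in\mathcal D$, let $p_i(z)$ be the number of members of $B\cup C$ below $a_i$. Then $p_1\ge p_2\ge\cdots$. Put
$$P_k(z)=\sum_{i\le k}p_i(z),\qquad N_k(z)=d(x,z)-P_k(z).$$
So $P_k$ counts the pairs in $I(x,z)$ that involve one of $a_1,\dots,a_k$, and $N_k$ counts the rest. Call $u\in\mathcal D$ *$k$-clean* if $N_k(u)=0$.

Let $u$ be $k$-clean. Since $\{1,2\}$ is decisive, $f(u,u,w)$ differs from $u$ by disjoint adjacent swaps. At most $k$ of them involve $a_1,\dots,a_k$. Any other swap is at the boundary between $B$ and $C$, because $u$ and $w$ both put $C$ above the rest of $A$. So $d(u,f(u,u,w))\le k+1$.

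Strategyproofness for voters 2 and 1 now gives the following. If $z\in O$ and $u$ is $k$-clean, then $z'=f(x,u,w)\in O$ satisfies
$$d(u,z')\le d(u,z),\qquad d(x,z')\le d(x,u)+k+1.\tag{4}$$

**Cleaning.** Given $z\in\mathcal D$, an index $k$ and a threshold $\theta\ge0$, we construct a $k$-clean ranking $u$. For $i\le k$, let $\beta_i$ be the number of members of $B$ below $a_i$ in $z$, and $\gamma_i$ the number of members of $C$ above it. Then $\beta_i\gamma_i\le N_k(z)$. Call $a_i$ *heavy* if $\beta_i>\theta$, and *light* otherwise.

Order all alternatives other than $a_1,\dots,a_k$ as in $x$. A heavy $a_i$ keeps its place relative to $B$ and goes above all of $C$. A light $a_i$ keeps its place relative to $C$ and goes below all of $B$. The heavy alternatives form an initial segment of $A$, so this defines a $k$-clean $u\in\mathcal D$. With $G=\sum_{\text{heavy}}\gamma_i$ and $H=\sum_{\text{light}}\beta_i$, we have
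$$d(z,u)=N_k(z)+G+H,\qquad d(x,u)=P_k(z)+G-H.\tag{5}$$

**Step 1: some $z\in O$ has $P_2(z)-2N_2(z)\ge8$.** For $2\le k\le170$, let $\Phi_k=P_k-N_k$ and $M_k=\max_O\Phi_k$. Among the maximizers, choose $z$ closest to $x$.

Clean $z$ with $\theta=0$, obtaining $u$. Here $H=0$ and $G\le85k$. By (5), $\Phi_k(u)=\Phi_k(z)+d(z,u)$. Since $\Phi_k$ is 1-Lipschitz, the ranking $z'$ in (4) is also a maximizer. By the choice of $z$,
$$P_k(z)+N_k(z)\le d(x,z')\le P_k(z)+85k+k+1.$$
Hence $N_k(z)\le87k$, and $p_k(z)\le P_k(z)/k\le M_k/k+87$.

Since $\Phi_{k-1}=\Phi_k-2p_k$, we get $M_{k-1}\ge(1-2/k)M_k-174$ for $k\ge3$. Equivalently,
$$\frac{M_{k-1}}{\binom{k-1}2}\ \ge\ \frac{M_k}{\binom k2}-\frac{174}{\binom{k-1}2}.\tag{6}$$

The pair $\{2,3\}$ is decisive, so $f(x,w,w)\in O$ is within distance 2 of $w$. As $\Phi_{170}(w)=(170-85)\cdot90000$, we have $M_{170}\ge7649998$. Summing (6) and using $\sum_{j\ge2}1/\binom j2=2$ gives
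$$M_2\ge\frac{7649998}{14365}-348>184.$$
The maximizer chosen for $k=2$ has $N_2\le174$. It therefore satisfies $P_2-2N_2\ge8$.

**Step 2: such a $z$ exists within distance 84 of $x$.** Among all $z\in O$ with $P_2(z)-2N_2(z)\ge8$, choose one closest to $x$. Write $P=P_2(z)$ and $N=N_2(z)$.

Clean $z$ with $k=2$ and $\theta=2$. A heavy alternative has $\gamma_i\le N/3$, and a light one has $\beta_i\le2$. Thus
$$G\le2N/3,\qquad H\le4,\qquad G+5H\le\max(2N/3,\,20).\tag{7}$$

The cleaned ranking is at distance $P+G-H\ge4$ from $x$. For $r\in\{0,4\}$, make $r$ further swaps toward $x$. This gives a 2-clean $u$ with
$$d(z,u)\le N+G+H+r,\qquad d(x,u)=P+G-H-r.$$

Let $z'=f(x,u,w)$. Among the pairs in $I(u,z')$, suppose $z'$ agrees with $x$ on $s$ and disagrees on $t$. By (4), $s+t\le d(z,u)$ and $t-s\le3$. Passing from $u$ to $z'$ lowers $P_2-2N_2$ by at most $s+2t\le(3d(z,u)+3)/2$. Hence
$$P_2(z')-2N_2(z')\ \ge\ P-\tfrac12(3N+G+5H+5r+3),\tag{8}$$
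$$d(x,z')\ \le\ P+2N/3-r+3.\tag{9}$$

Suppose $N\ge23$, and take $r=0$. By (7), $G+5H\le N-3$, so the right side of (8) is at least $P-2N\ge8$. By (9), $d(x,z')<P+N=d(x,z)$. This contradicts the choice of $z$. So $N\le22$.

Now take $r=4$. Again (9) gives $d(x,z')<d(x,z)$, so the left side of (8) is less than 8. Thus
$$P<8+\tfrac12(66+20+20+3)=62.5,$$
and $d(x,z)=P+N\le84$.

**Step 3: contradiction.** Suppose $z$ ranks some $a\in A$ above some $b\in B$. Then each of the 85 members of $C$ is below $a$ or above $b$, which forces $d(x,z)\ge85$. So this does not happen.

All $P$ pairs counted by $P_2(z)$ therefore have a member of $A$ above a member of $C$. Both $x$ and $w$ order these pairs the other way. Hence
$$d(w,z)\ge d(w,x)+P-N\ge d(w,x)+8,$$
contradicting (3). ∎

## 5. The dictatorship theorem

**Proof of Theorem 1.** The set of all voters is decisive by unanimity, and the empty set is not.

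We claim that for every set $S$ of voters, $S$ or its complement is decisive. We may assume both are nonempty. Merge each into one voter by (F3), obtaining a two-voter rule $g$. By Section 3, one of the two groups, say $S$ with report $x$, has the property that $g(x,y)$ is always a local perturbation of $x$. Take any profile in which all of $S$ reports $x$, and let $z$ be its output. By (F2), $z=g(x,z)$. So $S$ is decisive.

Let $S$ be a minimal decisive set, and suppose $|S|\ge2$. Split it into nonempty sets $S_1,S_2$, and let $S_3$ be its complement. Neither $S_1$ nor $S_2$ is decisive, so $S_2\cup S_3$ and $S_1\cup S_3$ are. In particular $S_3$ is nonempty. Merging each $S_j$ into one voter contradicts Proposition 10. So $S$ consists of one voter. ∎

**Tightness.** Consider the following semi-dictator rule of the kind introduced in [3]. Start from voter 1's ranking $x$, and order the pairs in positions $(1,2),(4,5),(7,8),\dots$ as voter 2 does. This rule is unanimous, and voter 2 cannot gain by lying.

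Suppose voter 2 reverses $t$ of these pairs of $x$. Whatever voter 1 reports, the output agrees with voter 2 in each designated pair of positions. It therefore differs from $x$ in each of those $t$ pairs of positions. An adjacent swap touches at most one designated pair, so the output is at distance at least $t$ from $x$. Thus the rule is strategyproof. When the two voters have opposite rankings, $t=\lfloor(m+1)/3\rfloor$.

**Proof of Corollary 2.** Let $i$ be the voter given by Theorem 1, and let $\bar x$ denote the reverse of $x$.

(a) Let $i$ report $x$ and another voter report $\bar x$. Under anonymity, the output would be a local perturbation of both rankings. This is impossible because $\binom m2>2(m/3+104^2)$.

(b) Let $i$ report $x$ and all others report $\bar x$. The output $z$ differs from $\bar x$. By (F2), it remains the output when $i$ reports $z$. At that profile, the cost of $z$ is $n-1$ times the cost of $\bar x$. Conversely, for any ranking $o$ the triangle inequality gives
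$$\sum_{j\ne i}d(R_i,R_j)\le(n-1)\,d(R_i,o)+\sum_{j\ne i}d(R_j,o)\le(n-1)\sum_jd(R_j,o).$$
So a dictatorship has ratio at most $n-1$.

(c) Such a rule is strategyproof, and we show that it is unanimous. Suppose all voters rank $a$ above $b$ but the output does not. Exchange the positions of $a$ and $b$ in the output. Every voter gains on the pair $\{a,b\}$. For each $c$ between them, no voter loses in total on $\{a,c\}$ and $\{b,c\}$. So all voters strictly prefer the new ranking. Since the rule is onto, they can jointly obtain it, a contradiction. ∎

## 6. Randomization beats random dictatorship

Given three rankings, let $\mu(a)$ be the median of the three positions of $a$. Their *median ranking* sorts the alternatives by $\mu$, breaking ties by the first of the three rankings. Consider this rule:

> With probability $36/37$, output the ranking of a uniformly random voter. Otherwise, sample three voters uniformly and independently, and output their median ranking.

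Aggregation by median positions is well known [9]. The idea of mixing an insensitive mechanism with a strictly truthful one appears in [12].

**Proof of Theorem 3.** The rule is anonymous and neutral. If all three samples rank $a$ above $b$, then $\mu(a)<\mu(b)$. So every output respects unanimity.

*Strategyproofness.* In one of the three rankings, swap the alternatives $a,b$ in positions $j,j+1$. Only $\mu(a)$ and $\mu(b)$ can change, and only between the values $j$ and $j+1$. Apart from $\{a,b\}$, a pair can change order only if it consists of $a$ or $b$ and another alternative $c$ with $\mu(c)\in\{j,j+1\}$. Such a $c$ occupies position $j$ or $j+1$ in one of the other two rankings, so there are at most four of them. Hence the median ranking moves by at most 9.

Suppose a voter reports a ranking at distance $D$ from her true one. In the first branch her expected distance rises by exactly $D/n$. In the second she is sampled $3/n$ times in expectation, so her expected distance falls by at most $27D/n$. Since $36>27$, she does not gain.

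*Cost.* Let $o$ be an optimal ranking, and name the alternatives $1,\dots,m$ in its order. For $a<b$, let $\delta_{ab}$ be the fraction of voters who rank $b$ above $a$. Put
$$S=\sum_{a<b}\delta_{ab},\qquad Q_a=\sum_{b>a}\delta_{ab}^2,\qquad Q=\sum_aQ_a.$$
The optimal cost is $S$. The first branch has expected cost $\sum_{a<b}2\delta_{ab}(1-\delta_{ab})=2S-2Q$.

Let $z$ be the median ranking. We claim that
$$\mathbb E\,d(o,z)\le12\sqrt{SQ}.\tag{10}$$
Suppose $a<b$ and $z$ ranks $b$ above $a$. Then some sample does so too, and $\mu(b)\le\mu(a)$. The latter implies
$$b-a\le2(\mu(a)-a)\quad\text{or}\quad b-a\le2(b-\mu(b)).$$
We count pairs of the first kind. The second kind is symmetric under reversal.

Let $D_s(a)$ be the number of $b>a$ that sample $s$ ranks above $a$. Then $\sum_a\mathbb ED_s(a)=S$, and the position of $a$ in sample $s$ is at most $a+D_s(a)$. The median of three numbers is at most the larger of any two of them. So for each sample $t$,
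$$\mu(a)-a\le H_t(a):=\sum_{s\ne t}D_s(a).$$
The variable $H_t(a)$ is independent of sample $t$, and $\sum_a\mathbb EH_t(a)=2S$. Sum over the sample $t$ that inverts the pair and apply Cauchy–Schwarz twice. The expected number of pairs of the first kind is at most
$$\sum_{t=1}^3\sum_a\mathbb E\sum_{a<b\le a+2H_t(a)}\delta_{ab}
\ \le\ \sum_{t=1}^3\sum_a\mathbb E\sqrt{2H_t(a)Q_a}
\ \le\ 3\sqrt{4SQ}.$$
This proves (10).

By the triangle inequality, the second branch has expected cost at most $S+12\sqrt{SQ}$. Since $12\sqrt{SQ}\le S/2+72Q$, the overall expected cost is at most
$$\frac{72S-72Q+S+12\sqrt{SQ}}{37}\ \le\ \Bigl(2-\frac1{74}\Bigr)S.\qquad∎$$

Every fixed lottery over dictators has ratio at least $2-2/n$: let a voter of weight at least $1/n$ disagree with an otherwise unanimous electorate. For $n>148$ our rule is therefore strictly better than all such lotteries. In particular, Gibbard's random dictatorship theorem [11] does not carry over to this model.

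## 7. Open questions

The constants $10^5$ and $104$ are surely not optimal. It remains open whether anonymous, unanimous and strategyproof rules exist for odd $n\ge3$ and small $m\ge5$. It is also open whether, for individually strategyproof rules, a version of Theorem 1 holds with unanimity weakened to being onto. Finally, we do not know the best approximation ratio of a randomized strategyproof rule.
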